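\documentclass[a4paper,12pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\thechapter}{\Roman{chapter}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
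\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title{On the mod $2$ cohomology of locally symmetric spaces of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach Galois representations to all systems of Hecke eigenvalues in the mod $2$ cohomology of orthogonal, symplectic and unitary groups, with no condition at the infinite places. The base field may be any number field obtained from a totally real field by successive quadratic extensions. For mod $2$ coefficients, this extends Scholze's theorem on $\GL_n$ to groups which have no Shimura variety and do not occur in the boundary of one. For unitary groups, and for all groups of type $B$ or $C$, the representations take values in the $L$-group.

The underlying result is the existence of a determinant with values in the mod $2$ Hecke algebra, after a Frobenius twist which is independent of the level. We deduce it from Scholze's theorem by means of a quantitative form of the Smith theory of Treumann and Venkatesh.
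\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}
\renewcommand{\thesection}{\thechapter}

Let $G$ be a connected reductive group over a number field $F$, and let
\[
X_K=G(F)\backslash[(G(F\otimes_\Q\R)/K_\infty)\times G(\A_{F,f})/K]
\]
be one of its locally symmetric spaces. The cohomology of $X_K$ with coefficients in $\overline\F_p$ carries an action of Hecke operators, and a system of eigenvalues determines a Satake parameter at almost every place. Many of these systems come from torsion classes, and are invisible to the theory of automorphic forms. Nevertheless, all of them are expected to obey a reciprocity law. For $\GL_n$ this was formulated by Ash, \cite{Ash92}.

\begin{conj}\label{Conj} For every system $\psi$ of Hecke eigenvalues in $H^\ast(X_K,\overline\F_p)$, there is a continuous $L$-homomorphism $\Gal(\overline F/F)\to{}^LG(\overline\F_p)$ under which, at almost all places, Frobenius matches the Satake parameter of $\psi$.\footnote{For odd $p$, one has to allow a twist accounting for the half-sum of the positive roots, cf.\ \cite{BG}, \cite{TV}. No twist is needed for $p=2$.}
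\end{conj}

Scholze, \cite[Theorems I.3 and V.4.1]{Sch}, proved this for $\GL_n$ over a totally real or CM field. More precisely, he constructed a determinant with values in the Hecke algebra modulo a nilpotent ideal. The nilpotent ideal has since been studied by Newton--Thorne, \cite{NT}, and by Caraiani et al., \cite{CGH}; for recent results on local-global compatibility, see \cite{Hev} and \cite{AHTW}. All of these works concern $\GL_n$ over the same fields. They rest on the fact that this group is a Levi subgroup of a group with a Shimura variety.

Most classical groups are not related to Shimura varieties in this way. Examples are the orthogonal groups over $\Q$ of signature $(a,b)$ with $a,b\geq4$, the quaternionic unitary groups of signature $(a,b)$ with $a,b\geq 2$, and $\Sp_{2n}$ over an imaginary quadratic field for $n\geq2$. In characteristic $0$ one passes from such groups to $\GL_N$ by the twisted trace formula, but this gives no access to torsion classes. Our aim is to treat these groups for $p=2$.

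Call a number field $F$ a \emph{quadratic tower} if there is a chain $E=F_0\subset F_1\subset\dots\subset F_s=F$ of quadratic extensions, $s\geq 0$, with $E$ totally real. Totally real fields and CM fields are examples.

\begin{thm}\label{ThmA} Let $F$ be a quadratic tower, and let $p=2$. Conjecture \ref{Conj} holds for the following groups over $F$.
\begin{enumerate}
\item[(i)] All absolutely almost simple groups of type $B_n$ or $C_n$.
\item[(ii)] The unitary group of any hermitian space for any quadratic extension of $F$; more generally, the unitary group or the multiplicative group of a central simple algebra whose index is a power of $2$.
\end{enumerate}
For even special orthogonal groups, including the quaternionic ones, it holds after composition with the standard representation of the $L$-group.
\end{thm}

There is no hypothesis on the signature, the level, the cohomological degree or the system of eigenvalues, and $X_K$ may be compact. The linear groups appear in the list because the proof for the other groups passes through them. The theorem is a consequence of a statement about Hecke algebras, whose precise form is Theorem \ref{MainThm}. For a polynomial $P$ over a ring of characteristic $2$, let $P^{[r]}$ be obtained by raising all coefficients to the power $2^r$.

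\begin{thm}\label{ThmB} Let $G$ be a classical group over a quadratic tower, in the sense of Definition \ref{DefClassical}. There is an integer $r$, depending only on $G$, such that at every level there is a Galois determinant $D$ with values in the Hecke algebra of $H^\ast(X_K,\F_2)$ satisfying $D(1-X\Frob_w)=P_w^{[r]}(X)$. Here, the $P_w$ are the standard Hecke polynomials.
\end{thm}

As $r$ does not depend on the level, the result also applies to families of eigenvalues in characteristic $2$, cf.\ Remark \ref{RemFamilies}.

The proof starts from the fact that a classical group is, up to connected components, the group of fixed points of an involution of a form of $\GL_N$. By Smith theory, the mod $2$ cohomology of a fixed locus is controlled by that of the ambient space. Treumann and Venkatesh, \cite{TV}, showed that this is compatible with Hecke operators and gives instances of functoriality for torsion classes; related ideas appear in work of Ash, \cite{Ash03}, and Clozel, \cite{Clo}. The method of Chapter \ref{ChInv}, including the normalized Brauer homomorphism and its relation with the Satake transform, is due to Treumann and Venkatesh. We give a direct proof because we need reductive groups, a fixed set of bad places, and a uniform bound on annihilators. For a single system of eigenvalues on the group of a quadratic or symplectic space over a totally real or CM field, the existence of an $N$-dimensional representation with the right behaviour at almost all places should be regarded as a consequence of \cite{TV} and \cite{Sch}, although we have not found it in the literature.

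In general, the ambient group is the multiplicative group of a nonsplit algebra, over a field which is neither totally real nor CM, so that Scholze's theorem does not apply to it. Two further kinds of involutions let us split the algebra and return to the totally real field $E$. The resulting determinant has too large a dimension. We cut it down in two ways: by extracting square roots, which is possible in characteristic $2$ at the cost of a Frobenius twist, and by twisting with characters, as in \cite{HLTT} and \cite[Section V.3]{Sch}.

Let us be explicit about what is not proved. The argument says nothing for odd $p$, or for coefficients $\Z/2^m\Z$ with $m>1$, because the Tate cohomology of an involution is killed by $2$. It does not reach exceptional groups or arbitrary number fields. For even orthogonal groups, we do not show that the representation preserves a quadratic form. Finally, the only automorphic input is Scholze's theorem over totally real fields. It depends on Arthur's work, \cite{Art}, whose remaining hypotheses are supplied by the preprints \cite{AGIKMS} and \cite{HD}.

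Chapter \ref{ChPrelim} fixes notation and collects some facts about determinants. Chapter \ref{ChInv} compares the Hecke algebras of a group and of the fixed points of an involution. The Galois representations are constructed in Chapter \ref{ChGal}.

\renewcommand{\thesection}{\thechapter.\arabic{section}}

\chapter{Preliminaries}\label{ChPrelim}

Throughout, $k=\overline\F_2$, and homology and cohomology have coefficients in $\F_2$ unless others are indicated. We write $\Gamma_F$ for the absolute Galois group of a number field $F$, and $\Gamma_{F,S}$ for its largest quotient unramified at the finite places outside $S$. A set of places and its preimage in an extension field are denoted by the same letter. We often use the identity $P(X)^2=P^{[1]}(X^2)$.

\section{Hecke algebras modulo $2$}

Let $G$ be a connected reductive group over $F$, and let $S$ be a finite set of finite places containing those above $2$. Fix a compact open subgroup $K^S=\prod_{v\notin S}K_v$ of $G(\A_{F,f}^S)$ with all $K_v$ hyperspecial. A \emph{level} is a group $K=K_SK^S$ with $K_S\subset G(F_S)$ compact open. Put $\Omega_v=G(F_v)/K_v$ and $\Omega^S=G(\A^S_{F,f})/K^S$. Let
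\[
\T=\T_G=\bigotimes_{v\notin S}\T_v
\]
be the commutative algebra of finitely supported $K^S$-invariant functions $\Omega^S\to\F_2$. It is also the algebra of equivariant endomorphisms of $\F_2[\Omega^S]$, with $t$ acting by $gK^S\mapsto\sum_xt(x)\,gx$.

Let $\DD=G(F\otimes_\Q\R)/K_\infty$, with $K_\infty$ maximal compact, and let $d=\dim\DD$. We call $K$ \emph{small} if $G(F)$ acts freely on $\DD\times G(\A_{F,f})/K$. The stabilizers are finite, so this holds if $K_S$ is torsion-free. For small $K$, the quotient $X_K$ is a $d$-dimensional manifold with finite-dimensional cohomology. For an arbitrary level and a finite smooth $\F_2[K_S]$-module $W$, we define $H^\ast(X_K,W)$ as the cohomology of $G(F)$ with coefficients in the $K$-equivariant functions $G(\A_{F,f})\to W$. The algebra $\T$ acts on these functions by $(tf)(g)=\sum_xt(x)f(gx)$. The $\T$-module $H^i(X_K)$ is dual to
\[
H_i(X_K)=H_i(G(F),\F_2[G(\A_{F,f})/K])\ .
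\]
For small $K$, let $\fa_K\subset\T$ be the annihilator of $H^\ast(X_K)$, or equivalently of $H_\ast(X_K)$. The ring $\T(K)=\T/\fa_K$ is finite.

\begin{lem}\label{LemLevel} Let $K'\subset K$ be levels, with $K'$ small, normal in $K$, and acting trivially on $W$. Then $\fa_{K'}^{d+1}$ annihilates $H^\ast(X_K,W)$.
\end{lem}

\begin{proof} The spectral sequence $H^a(K/K',H^b(X_{K'})\otimes W)\Rightarrow H^{a+b}(X_K,W)$ is $\T$-equivariant. It is concentrated in the rows $0\leq b\leq d$, and $\fa_{K'}$ kills each of them.
\end{proof}

\begin{definition} Let $G_1,G_2$ be two such groups, possibly over different fields, each with a fixed level away from $S$. A ring homomorphism $\varphi:\T_{G_1}\to\T_{G_2}$ is a \emph{transfer} if for every small level $K_2$ there is a small level $K_1$ with $\varphi(\fa_{K_1})\subset\fa_{K_2}$.
\end{definition}

A composite of transfers is a transfer.

We recall the Satake transform. Let $v\notin S$, and let $P=MU$ be a parabolic subgroup of $G_{F_v}$, with a Levi decomposition defined on the reductive model belonging to $K_v$. Let $\Omega_M=M(F_v)/(M(F_v)\cap K_v)$. The Iwasawa decomposition gives a map $h:\Omega_v\to\Omega_M$, $umK_v\mapsto m$, whose fibres are the $U(F_v)$-orbits. The formula
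\[
c_M(t)(y)=\sum_{h(x)=y}t(x)
\]
defines a ring homomorphism from $\T_v$ to the Hecke algebra of $M$, and these maps are transitive. No modulus character appears, as the cardinality $q_v$ of the residue field is odd. If $P$ is a Borel subgroup, then $\Omega_M$ is the cocharacter lattice of a maximal split torus, and $c_M$ identifies $\T_v$ with the Weyl group invariants in $\F_2[\Omega_M]$. After extending scalars to $k$, this is also the ring of $\hat G$-invariant regular functions on $\hat G\rtimes\Frob_v$, the dual group being taken over $k$; see \cite[Section 7]{TV}. We say that an element of $\hat G(k)\rtimes\Frob_v$ \emph{matches} a homomorphism $\psi:\T\to k$ if evaluation at this element is $\psi|_{\T_v}$. If $G$ is split at $v$, this means that its semisimple part is conjugate to the Satake parameter.

\section{Classical groups}

\begin{definition}\label{DefClassical} A \emph{classical group} over $F$ is one of the following groups. In each case, $B$ is a central simple algebra of degree $N$ over a field $L$, and the index of $B$ is a power of $2$.
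\begin{enumerate}
\item[(a)] $L=F$ and $G=\GL_1(B)$.
\item[(b)] $L/F$ is quadratic, $\ast$ is an involution of $B$ inducing the nontrivial automorphism of $L/F$, and $G=\{g\mid gg^\ast=1\}$.
\item[(c)] $L=F$, $\ast$ is an $F$-linear involution of $B$, and $G$ is the identity component of $\{g\mid gg^\ast=1\}$. If $\ast$ is orthogonal, we assume $N\geq3$.
\end{enumerate}
\end{definition}

In case (c), the condition on the index is automatic. Every absolutely almost simple group of type $B_n$ or $C_n$ is either of the form (c), or related to such a group by a central isogeny with kernel $\mu_2$, cf.\ \cite[Section 26]{KMRT}.

Let $v\notin S$. Then $G$ is unramified at $v$. In particular, $L/F$ is unramified at $v$ and $B$ is split above $v$. In case (a), and in case (b) if $v$ splits in $L$, each place $w|v$ of $L$ gives an isomorphism $G(F_v)\cong\GL_N(L_w)$, well defined up to conjugation. Then $\T_v=\F_2[x_1^{\pm1},\dots,x_N^{\pm1}]^{S_N}$, and we put
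\[
P_w(X)=\prod_{i=1}^N(1-x_iX)=\sum_{i=0}^NT_{i,w}X^i\ .
\]
Here $T_{i,w}$ sends a lattice $\Lambda$ to the sum of the lattices $\varpi\Lambda\subset\Lambda'\subset\Lambda$ with $\Lambda/\Lambda'$ of length $i$, where $\varpi$ is a uniformizer. For the other places we use the following standard facts.

\begin{lem}\label{LemLattice} Assume that we are in case (c), or in case (b) with $v$ inert, and let $w$ be the place of $L$ above $v\notin S$. One can write $B_w=\End(V)$, with $\ast$ the adjoint for a symmetric, alternating or hermitian form on $V$, in such a way that $K_v$ is the stabilizer of a self-dual lattice
\[
\Lambda=\Lambda_0\perp\bigoplus_{i=1}^n(\OO_we_i\oplus\OO_wf_i)\ .
\]
Here, the $(e_i,f_i)$ are mutually orthogonal hyperbolic pairs, and $V_0=\Lambda_0\otimes L_w$ is anisotropic of dimension $N-2n\leq2$. Moreover, $G(F_v)$ acts transitively on the self-dual lattices in $V$.
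\end{lem}

\begin{proof} As $G$ is unramified at $v$, a scalar multiple of any form inducing $\ast$ has a self-dual lattice. Its stabilizer is hyperspecial, since $v\nmid2$. All hyperspecial subgroups are conjugate under the adjoint group, \cite[Section 2.5]{Tits}, and hence under similitudes. So after another scaling, $K_v$ is the stabilizer of a self-dual lattice. By Hensel's lemma, self-dual lattices are classified by their reductions, that is, by the rank and, in the symmetric case, the discriminant. This gives the decomposition, and transitivity of the full isometry group. In the symmetric case, $\Lambda$ is preserved by a reflection, so the special orthogonal group is transitive as well.
\end{proof}

In this situation, let $y_i$ be the cocharacter of weight $1$ on $e_i$, of weight $-1$ on $f_i$, and trivial on their orthogonal complement. Then $\T_v\subset\F_2[y_1^{\pm1},\dots,y_n^{\pm1}]$, and we put
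\[
P_w(X)=(1-X)^{N-2n}\prod_{i=1}^n(1-y_iX)(1-y_i^{-1}X)\in\T_v[X]\ .
\]
Thus $P_w$ has degree $N$ in all cases. For unitary groups, it is the Hecke polynomial of the base change to $L$. For even orthogonal groups, it is the polynomial of the standard representation of ${}^LG$; at a nonsplit place, note that $1-X^2=(1-X)^2$. For odd orthogonal and symplectic groups, it differs from the latter by a factor $(1-X)^{\pm1}$.

\section{Determinants in characteristic $2$}

We use determinants in the sense of Chenevier, \cite{Che}: an $N$-dimensional determinant of a group $\Gamma$ over a commutative ring $A$ is a multiplicative polynomial law $D:A[\Gamma]\to A$ which is homogeneous of degree $N$. For us, $\Gamma$ is profinite, $A$ is a discrete $\F_2$-algebra, and determinants are always continuous, meaning that $g\mapsto D(1-Xg)$ is locally constant. Let $U_D$ be the open normal subgroup of those $u\in\Gamma$ with $D(1-Xgu)=D(1-Xg)$ for all $g$. We need three facts.

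\begin{enumerate}
\item[(D1)] By Amitsur's formula, \cite[Lemma 1.12]{Che}, $D(1-\sum t_ig_i)$ is the product of the $D(1-t_\omega g_\omega)$ over all Lyndon words $\omega$, where $t_\omega$ and $g_\omega$ are the corresponding products of the $t_i$ and the $g_i$. Hence $D$ is determined by the polynomials $D(1-Xg)$, is defined over any subring containing their coefficients, and factors through $\Gamma/U_D$.
\item[(D2)] If $D(1-Xg)\equiv(1-X)^N$ modulo a nilpotent ideal, then the order of $g$ in $\Gamma/U_D$ is a power of $2$. Indeed, the Cayley--Hamilton identity holds in $A[\Gamma]/\ker D$, \cite[Lemma 1.21]{Che}, so $g-1$ is nilpotent there.
\item[(D3)] Over $k$, every determinant comes from a unique semisimple representation, \cite[Theorem 2.12]{Che}.
\end{enumerate}

For $\Gamma=\Gamma_{F,S}$, Chebotarev's theorem shows that each $D(1-Xg)$ is of the form $D(1-X\Frob_v)$, where $v$ may be taken in any given set of density $1$.

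\begin{lem}\label{LemRoot} Let $D$ be a $2N$-dimensional determinant of $\Gamma_{F,S}$ over $A$. Assume that $D(1-X\Frob_v)=R_v(X)^2$ for all $v\notin S$, with $R_v\in A[X]$. Then there is an $N$-dimensional determinant $D'$ of $\Gamma_{F,S}$ over $A$ with $D'(1-X\Frob_v)=R_v^{[1]}(X)$ for all $v\notin S$.
\end{lem}

\begin{proof} Let $\Gamma$ be the finite group $\Gamma_{F,S}/U_D$. Then $D$ is given by the homogeneous polynomial $\Phi(t)=D(\sum_{g\in\Gamma}t_gg)$. All $D(1-Xg)$ lie in $A[X^2]$, so by (D1), $D(1-\sum t_gg)$ is a polynomial in the $t_g^2$. Since $(t+1)^2=t^2+1$, the same is true of $\Phi$. Write $\Phi(t)=\Psi(t^{(2)})$, where $t^{(2)}=(t_g^2)_g$, so that $\Psi$ is homogeneous of degree $N$.

Let $\star$ denote multiplication in the group ring. In characteristic $2$ we have $(s\star t)^{(2)}=s^{(2)}\star t^{(2)}$. Thus multiplicativity of $\Phi$ says that $\Psi(s^{(2)}\star t^{(2)})=\Psi(s^{(2)})\Psi(t^{(2)})$. Substituting squares for the variables is injective on polynomial rings, so $\Psi(s\star t)=\Psi(s)\Psi(t)$. Therefore $\Psi$ defines a determinant $D'$, and $D'(1-X^2g)=D(1-Xg)$.
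\end{proof}

\chapter{Involutions}\label{ChInv}

\section{The cohomology of the fixed locus}

Let $G$ be a connected reductive group over $F$ with an automorphism $\sigma$ satisfying $\sigma^2=1$. Let $H$ be the identity component of $G^\sigma$. We make the following assumption.
\begin{enumerate}
\item[($\dagger$)] For all $v\notin S$, the group $K_v$ is stable under $\sigma$, the group $K_v\cap H(F_v)$ is hyperspecial in $H(F_v)$, and $H(F_v)$ acts transitively on $\Omega_v^\sigma$.
\end{enumerate}
We use the groups $K_v\cap H(F_v)$ as the level of $H$ away from $S$. Thus $(\Omega^S)^\sigma=\Omega_H^S$.

For $t\in\T_G^\sigma$, let $\Br(t)\in\T_H$ be the restriction of the function $t$ to $\Omega^S_H$. This is the endomorphism induced by $t$ on
\[
\F_2[\Omega^S]^\sigma/(1+\sigma)\F_2[\Omega^S]=\F_2[\Omega_H^S]\ ,
\]
so $\Br$ is a ring homomorphism. It vanishes on $(1+\sigma)\T_G$. It follows that
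\[
\br:\T_G\to\T_H\ ,\qquad\br(t)=\Br(t\cdot\sigma(t))\ ,
\]
is additive, and hence a ring homomorphism. It is the tensor product of the analogous local maps.

\begin{thm}\label{ThmSmith} Assume $(\dagger)$, and let $2^e\geq(d+1)^2$, where $d=\dim G(F\otimes_\Q\R)/K_\infty$. Then $t\mapsto\br(t)^{2^e}$ is a transfer $\T_G\to\T_H$.
\end{thm}

\begin{proof} Choose a Cartan involution commuting with $\sigma$, and use it to define $K_\infty$. Then $\sigma$ acts on $\DD$, and by the Cartan decomposition, $\DD^\sigma$ is the corresponding space $\DD_H$ for $H$.

Let $K^H$ be a small level for $H$. The group $K^H_S\times\langle\sigma\rangle$ is compact, and $K_S^H$ is open in $G^\sigma(F_S)$. So there is a torsion-free compact open subgroup $K_S\subset G(F_S)$, normalized by $K_S^H$ and $\sigma$, with
\[
K_S\cap G^\sigma(F_S)\subset K_S^H\ .
\]
Put $K=K_SK^S$ and $K'=K\cap H(\A_{F,f})$. Both are small, and $K'$ is normal in $K^H$. Let $\fb=\fa_K\cap\T_G^\sigma$. We will prove that
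\begin{equation}\label{EqSmith}
\Br(\fb)^{d+1}\subset\fa_{K'}\ .
\end{equation}
This is enough: for $t\in\fa_K$ we have $t\sigma(t)\in\fb$, so that $\br(t)^{(d+1)^2}\in\fa_{K^H}$ by Lemma \ref{LemLevel}.

Let $X$ and $Y$ be the spaces for $G$ and $H$ of levels $K$ and $K'$. They have the coverings
\[
\tilde X=\DD\times G(\A_{F,f})/K\supset\tilde Y=\DD_H\times H(\A_{F,f})/K'\ .
\]
Write $C_\ast(-)$ for singular chains, and put $C=C_\ast(X)$. A simplex of $X$ is the $G(F)$-orbit $[s,gK]$ of a pair consisting of a simplex $s$ of $\DD$ and a coset $gK$. The algebra $\T_G$ acts on the complex $C$ by $t[s,gK]=\sum_xt(x)[s,gxK]$, and $\T_G^\sigma$ commutes with $\sigma$. Let $C'=(1+\sigma)C$. As $\sigma$ permutes the simplices, we have a decomposition of complexes
\begin{equation}\label{EqSplit}
C^\sigma=C'\oplus C_\ast(X^\sigma)\ .
\end{equation}
The algebra $\T_G^\sigma$ preserves $C^\sigma$ and $C'$, and so it acts on the quotient $Q=C^\sigma/C'\cong C_\ast(X^\sigma)$.

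\emph{Step 1: $\fb^{d+1}$ annihilates $H_\ast(Q)$.} The complex $C'\cong C/C^\sigma$ is the complex of coinvariants of $C_\ast(X,X^\sigma)$, which consists of free $\F_2[\Z/2\Z]$-modules. So it computes the equivariant homology of the pair $(X,X^\sigma)$. Let $O$ be an invariant open tubular neighborhood of the closed submanifold $X^\sigma$. By homotopy invariance and excision,
\[
H_i(C')=H_i\big((X\setminus X^\sigma)/\sigma,\,(O\setminus X^\sigma)/\sigma\big)\ .
\]
This is the homology of a $d$-manifold relative to an open subset, so it vanishes for $i>d$.

The sequence $0\to C^\sigma\to C\to C'\to0$ gives exact sequences of $\T_G^\sigma$-modules
\[
H_{i+1}(C')\to H_i(C^\sigma)\to H_i(X)\ ,
\]
and by \eqref{EqSplit}, the natural map $H_{i+1}(C')\to H_{i+1}(C^\sigma)$ is injective. Thus $H_i(C^\sigma)=0$ for $i>d$, and by descending induction $\fb^{d+1-i}$ annihilates $H_i(C^\sigma)$ for $0\leq i\leq d$. Again by \eqref{EqSplit}, $H_i(Q)$ is a quotient of $H_i(C^\sigma)$.

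\emph{Step 2: $H_\ast(Y)\to H_\ast(Q)$ is injective.} First, $Y\to X$ is injective. Suppose that $\gamma y=y'$, with $\gamma\in G(F)$ and $y=(z,hK)$, $y'=(z',h'K)$ in $\tilde Y$. Then also $\sigma(\gamma)y=y'$, so $\gamma\in G^\sigma(F)$ as the action is free. The $S$-component of $h'^{-1}\gamma h$ lies in $K_S\cap G^\sigma(F_S)\subset H(F_S)$. Hence $\gamma\in H(F)$, as required.

Next, a simplex of $X^\sigma$ which meets $Y$ has a lift to $\tilde X$ which meets $\tilde Y$. By uniqueness of lifts, this lift is fixed by $\sigma$. So it lies in $\DD^\sigma\times\{hK\}$ for some $h\in H(\A_{F,f})$, and the simplex comes from $Y$. Therefore $C_\ast(X^\sigma)$ is the direct sum of $C_\ast(Y)$ and the subcomplex spanned by the simplices disjoint from $Y$.

\emph{Step 3: $\T_G^\sigma$ acts on $C_\ast(Y)\subset Q$ through $\Br$.} Let $[s,hK]$ be a simplex of $Y$, and let $t\in\T_G^\sigma$. In the sum $\sum_xt(x)[s,hxK]$, the terms for $x$ and $\sigma(x)$ are interchanged by $\sigma$. Modulo $C'$, only the terms with $x\in(\Omega^S)^\sigma=\Omega^S_H$ remain. Their sum is $\Br(t)[s,hK]$.

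Together, the three steps prove \eqref{EqSmith}.
\end{proof}

\section{Three involutions}

We now compute $\br$ in the cases that we need. Here $F$ can be any number field.

\begin{prop}\label{PropTransfer} In each of the following cases there is a transfer as indicated, with an integer $e\geq0$ which is independent of $S$ and of the levels. The level away from $S$ is arbitrary for the target, and suitably chosen for the source.
\begin{enumerate}
\item[(i)] Let $H$ be a classical group as in Definition \ref{DefClassical} (b) or (c). Regarding $\GL_1(B)$ as a group over $L$, there is a transfer
\[
\T_{\GL_1(B)}\to\T_H\ ,\qquad P_w\mapsto P_w^{[e]}\ .
\]
\item[(ii)] Let $F'/F$ be quadratic and unramified outside $S$, and let $B$ be a central simple $F$-algebra. For $w|v$ of residue degree $f_w$, there is a transfer
\[
\T_{\GL_1(B\otimes_FF')}\to\T_{\GL_1(B)}\ ,\qquad P_w\mapsto P_v^{[e+f_w-1]}\ .
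\]
\item[(iii)] For $F'/F$ as in (ii), there is a transfer
\[
\T_{\GL_{2n}/F}\to\T_{\GL_n/F'}\ ,\qquad P_v(X)\mapsto\prod_{w|v}P_w^{[e+1]}(X^{f_w})\ .
\]
\end{enumerate}
\end{prop}

\begin{proof} Restriction of scalars changes neither the spaces $X_K$ nor the Hecke algebras. By Theorem \ref{ThmSmith}, it suffices to find an involution satisfying $(\dagger)$ for which $\br$ is given by the stated formula with $e=0$. We start with two local remarks.

If $G(F_v)=H(F_v)\times H(F_v)$, with $\sigma$ interchanging the factors, and $K_v$ is the square of a hyperspecial subgroup, then $(\dagger)$ is clear at $v$. Also, $\br(t\otimes1)=\br(1\otimes t)=t$, because the restriction of $t\otimes t$ to the diagonal is $x\mapsto t(x)^2=t(x)$. This takes care of the split places in (i) and (ii).

Next, assume $(\dagger)$, and let $P=MU$ be a parabolic subgroup of $G_{F_v}$ with $P$ and $M$ stable under $\sigma$, such that $P\cap H$ is a Borel subgroup of $H$ with maximal torus $M\cap H$. We assume that these groups come from the integral models. The map $h:\Omega_v\to\Omega_M$ commutes with $\sigma$, and its restriction to $\Omega_v^\sigma$ is the corresponding map for $H$. The sum of a $\sigma$-invariant function over a $\sigma$-stable fibre of $h$ equals its sum over the fixed points of that fibre. Hence
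\begin{equation}\label{EqSatake}
c_{M\cap H}(\br(t))=\big(c_M(t)\cdot\sigma(c_M(t))\big)\big|_{\Omega_{M\cap H}}\ .
\end{equation}
If $\Omega_M^\sigma=\Omega_{M\cap H}$, the right-hand side is $\br_M(c_M(t))$, where $\br_M$ is the ring homomorphism $\br$ for the group $M$.

(i) Take $G=\Res_{L/F}\GL_1(B)$ and $\sigma(g)=(g^\ast)^{-1}$. Let $v$ be as in Lemma \ref{LemLattice}, and put $K_v=\GL(\Lambda)$. For almost all $v$, we can take for this the unit group of the completion of a fixed $\ast$-stable order of $B$, so that the $K_v$ define a level. The set $\Omega_v$ is the set of lattices in $V$, and $\sigma$ sends a lattice to its dual. So $(\dagger)$ follows from Lemma \ref{LemLattice}.

Let $P$ be the stabilizer of the flag formed by the spaces $\langle e_1,\dots,e_i\rangle$ and their orthogonal complements. Let $M=\GL_1^n\times\GL(V_0)\times\GL_1^n$ be the Levi subgroup given by the lines spanned by the $e_i$ and $f_i$, and by $V_0$. As $V_0$ is anisotropic, $\Lambda_0$ is its only self-dual lattice, so $\Omega_M^\sigma=\Omega_{M\cap H}=\Z^n$. We have
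\[
c_M(P_w)=P^0(X)\prod_{i=1}^n(1-x_iX)(1-x_i'X)\ ,
\]
where $x_i$ and $x_i'$ belong to $e_i$ and $f_i$, and $P^0=\sum_jT^0_jX^j$ is the Hecke polynomial of $\GL(V_0)$. Since $\sigma(x_i)=x_i'^{-1}$, we get $\br_M(x_i)=y_i$ and $\br_M(x_i')=y_i^{-1}$. The operator $T_j^0$ passes to sublattices, and $\sigma(T_j^0)$ to overlattices of the same type. So $\br_M(T_j^0)$, which is the coefficient of $\Lambda_0$ in $T_j^0\sigma(T_j^0)\Lambda_0$, is the number of subspaces of codimension $j$ in $\Lambda_0/\varpi\Lambda_0$. For $\dim V_0=0,1,2$, we find that $\br_M(P^0)$ equals
\[
1\ ,\qquad1+X\ ,\qquad1+(q_w+1)X+X^2\ ,
\]
respectively. In each case this is $(1-X)^{N-2n}$, and \eqref{EqSatake} gives the claim.

(ii) Take $G=\Res_{F'/F}\GL_1(B\otimes_FF')$, with $\sigma$ the Galois involution. The level of $H=\GL_1(B)$ at $v$ is the stabilizer of a lattice, and we define $K_v$ by extending scalars. If $v$ is inert, then $(\dagger)$ is Galois descent for lattices along an unramified extension. Apply \eqref{EqSatake} to the standard Borel subgroup. As $\sigma(x_i)=x_i$, we have $\br_M(x_i)=x_i^2$, and so $\br(P_w)=P_v^{[1]}$.

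(iii) Write $F'=F(\alpha)$ with $\alpha^2\in F^\times$. Let $G$ be the group of $F$-linear automorphisms of $F'^n$, and let $\sigma$ be conjugation by $\alpha$. Then $H=\Res_{F'/F}\GL_n$. The level of $H$ at $v\notin S$ is the stabilizer of a lattice $\Lambda$ over $\OO'=\OO_{F'}\otimes_{\OO_F}\OO_v$. Let $K_v$ be the stabilizer of $\Lambda$ in $G(F_v)$. As $v$ is odd and unramified, there is $\alpha_0\in F_v^\times\alpha$ with $\alpha_0\in\OO'^\times$ and $\OO'=\OO_v[\alpha_0]$. The involution $\sigma$ acts on lattices as multiplication by $\alpha_0$. Its fixed points are the $\OO'$-lattices, all of which are free. This proves $(\dagger)$.

Since $\alpha_0\in K_v$, the action of $\sigma$ on $\T_v$ is trivial, and $\br(t)=\Br(t)^2$. Now use Tamagawa's identity
\[
\sum_{\Lambda'\subset\Lambda}[\Lambda']\,X^{\mathrm{length}(\Lambda/\Lambda')}=P_v(X)^{-1}\ .
\]
(Modulo $2$, it follows from the definition of the Satake transform, as the number of sublattices with given graded pieces for a full flag is a power of $q_v$.) The map $\Br$ retains exactly the $\OO'$-sublattices. By the same identity for $H$, their generating series is $\prod_{w|v}P_w(X^{f_w})^{-1}$.
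\end{proof}

\chapter{Galois representations}\label{ChGal}

\section{The totally real case}

Fix a totally real field $E$. All fields in this chapter are obtained from $E$ by successive quadratic extensions. For such a field $L$, a finite set $S$ of finite places of $E$ is \emph{admissible} if it contains the places above $2$ and the places which ramify in $L$. For a CM field, this is the condition on $S$ imposed in \cite[Section V.4]{Sch}.

\begin{definition} A classical group $G$, with $L$ and $N$ as in Definition \ref{DefClassical}, has \emph{property (R)} if there is an integer $r\geq0$ with the following property. For every admissible $S$ and every small level $K$ which is hyperspecial outside $S$, there is an $N$-dimensional determinant $D$ of $\Gamma_{L,S}$ over $\T(K)$ such that $D(1-X\Frob_w)=P_w^{[r]}(X)$ for all $w\notin S$.
\end{definition}

One may always increase $r$, by composing with the Frobenius of $\T(K)$.

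\begin{thm}[Scholze]\label{ThmScholze} The group $\GL_n$ over $E$ has property (R).
\end{thm}

\begin{proof} After conjugation, $K\subset\prod_v\GL_n(\OO_v)$. Let $\T_i$ be the image of $\T$ in $\End(H^i(X_K))$. We apply \cite[Theorem V.4.1]{Sch} with $p=2$, $m=1$ and trivial coefficients.\footnote{The space used there is the quotient of ours by $\R_{>0}$, and has the same cohomology. Changing the convention for Hecke operators or Frobenius elements replaces a determinant by its dual, so property (R) does not depend on these conventions.} It gives an integer $c$ depending only on $n$ and $[E:\Q]$, ideals $I_i\subset\T_i$ with $I_i^c=0$, and $n$-dimensional determinants of $\Gamma_{E,S}$ over $\T_i/I_i$ with characteristic polynomials $P_v$ at all $v\notin S$. If $2^r\geq c$, then $x\mapsto x^{2^r}$ defines ring homomorphisms $\T_i/I_i\to\T_i$. We obtain a determinant over $\prod_i\T_i$ with characteristic polynomials $P_v^{[r]}$. By (D1), it is defined over the subring $\T(K)$.
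\end{proof}

\section{Separating two conjugates}

\begin{prop}\label{PropQuadratic} Let $F'/F$ be a quadratic extension. If $\GL_{2n}$ over $F$ has property (R), then so does $\GL_n$ over $F'$.
\end{prop}

\begin{proof} The argument is an adaptation of \cite[Section V.3]{Sch}. Let $\tau$ be the nontrivial automorphism of $F'/F$, and put $\Gamma=\Gamma_{F'}$. Fix an admissible $S$ and a small level $K$ for $\GL_n/F'$, and let $A=\T(K)$.

\emph{Step 1: Twisting.} Let $\chi:\Gamma\to k^\times$ be a character of odd order. We regard it also as a character of $F'^\times\backslash\A_{F',f}^\times$, and write $\chi(w)=\chi(\Frob_w)$. Let $S_\chi$ be the union of $S$ and the places of $E$ above which $\chi$ ramifies. Let $K_\chi\subset K$ be the kernel of $\chi\circ\det$. It has odd index, so pullback followed by multiplication with $\chi\circ\det$ embeds $H^\ast(X_K)\otimes k$ into $H^\ast(X_{K_\chi})\otimes k$. For $w\notin S_\chi$, the operator $T_{i,w}$ on the target restricts to $\chi(w)^iT_{i,w}$ on the source. Forming $\T(K_\chi)$ with respect to $S_\chi$, we get a ring homomorphism
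\[
\T(K_\chi)\to A\otimes_{\F_2}k\ ,\qquad P_w(X)\mapsto P_w(\chi(w)X)\ .
\]
Combine this with Proposition \ref{PropTransfer} (iii) and property (R) for $\GL_{2n}/F$. There is an integer $r$, independent of $S$, $K$ and $\chi$, and a $2n$-dimensional determinant of $\Gamma_{F,S_\chi}$ over $A\otimes k$ with characteristic polynomials
\[
\prod_{w|v}Q_w(\chi(w)^{2^r}X^{f_w})\ ,\qquad\text{where }Q_w=P_w^{[r]}\in A[X]\ .
\]
As $\chi$ has odd order, we can replace it by its $2^r$-th root and drop the exponent. Now restrict to $\Gamma$, using $D(1-X^2g^2)=D(1-Xg)^2$ at the inert places, and twist by the inverse of the conjugate character $\chi^\tau$. Writing $\eta=\chi/\chi^\tau$, we obtain a determinant $D_\chi$ of $\Gamma_{F',S_\chi}$ with
\begin{equation}\label{EqTwist}
D_\chi(1-X\Frob_w)=Q_w(\eta(w)X)\,Q_{\tau w}(X)\qquad(w\notin S_\chi)\ .
\end{equation}

From \eqref{EqTwist} we will construct an $n$-dimensional determinant of $\Gamma_{F',S}$ over $A$ with characteristic polynomials $Q_w^{[1]}$. For this we may replace $A$ by a local factor. It is then an algebra over its residue field $k_0$. Choose $k_0\subset k$, and consider the $D_\chi$ over the local ring $A_k=A\otimes_{k_0}k$. By the \emph{eigenvalues} of a polynomial with constant term $1$ we mean the inverses of the roots of its reduction in $k[X]$. We use the uniqueness part of Hensel's lemma in the following form: given two disjoint subsets of $k^\times$, a polynomial has at most one factorization into two polynomials with constant term $1$ and invertible leading coefficient whose eigenvalues lie in these subsets.

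\emph{Step 2: Interpolation on open subsets.} Let $U_0$ be the group $U_D$ for $D=D_{\mathbf 1}$, the determinant attached to the trivial character, and let $m=[\Gamma:U_0]$. By \eqref{EqTwist} and (D3), each $Q_w$ has $n$ eigenvalues, all in $\mu_m(k)$. If $\Frob_w\in U_0$, then all eigenvalues of $Q_w$ and $Q_{\tau w}$ are $1$.

Call $\chi$ \emph{suitable} if its order is a prime $\ell\nmid2m$ and $\eta\neq1$. In this case, put $U_\chi=U_{D_\chi}\cap\ker\eta$. For $g\in U_0\cap\ker\eta$, all eigenvalues of $D_\chi(1-Xg)$ are $1$, by Chebotarev's theorem. So (D2) shows that
\begin{equation}\label{EqIndex}
\text{every prime factor of }[\Gamma:U_\chi]\text{ divides }2m\ell\ .
\end{equation}
If $\eta(w)\neq1$, the eigenvalues of the two factors in \eqref{EqTwist} lie in the disjoint sets $\eta(w)\mu_m(k)$ and $\mu_m(k)$. Hence $Q_w$ is determined by the class of $\Frob_w$ in $\Gamma/U_\chi$. We get a function
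\[
f_\chi:\{g\in\Gamma\mid\eta(g)\neq1\}\to A[X]\ ,
\]
invariant under conjugation and under translation by $U_\chi$, with $f_\chi(\Frob_w)=Q_w$ whenever $w\notin S_\chi$ and $\eta(w)\neq 1$. By Chebotarev's theorem, any two of these functions agree where both are defined.

\emph{Step 3: Gluing.} By the Grunwald--Wang theorem, for every odd prime $\ell$ there are characters of order dividing $\ell$ with prescribed unramified components at finitely many places. Consequently, given $w\notin S$ and $\ell\nmid2m$, there is a suitable $\chi$ of order $\ell$ with $w\notin S_\chi$. If $w\neq\tau w$, we may also arrange that $\eta(w)\neq1$.

Fix suitable characters $\chi_1,\chi_2$ of different orders $\ell_1,\ell_2$, and write $\eta_i$, $U_i$, $f_i$ for the associated objects. Let $U=U_1U_2$. By \eqref{EqIndex}, $\eta_1$ is nontrivial on $U_2$, $\eta_2$ is nontrivial on $U_1$, and the prime factors of $[\Gamma:U]$ divide $2m$. Suppose that $f_1$ is defined at $g$ and at $gu_2$, where $u_2\in U_2$. Choose $u_1\in U_1$ with $\eta_2(u_1g)\neq1$. Then
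\[
f_1(gu_2)=f_1(u_1gu_2)=f_2(u_1gu_2)=f_2(u_1g)=f_1(u_1g)=f_1(g)\ .
\]
So $f_1(g)$ depends only on $gU$. Every coset of $U$ meets the domain of $f_1$, and thus $f_1$ extends uniquely to a class function $f:\Gamma/U\to A[X]$.

Let $\chi$ be suitable of order $\ell\neq\ell_1$. If $\eta(g)\neq1$, choose $u\in U\cap U_\chi$ with $\eta_1(ug)\neq1$. This is possible because the index of $U\cap U_\chi$ is prime to $\ell_1$. Then $f_\chi(g)=f_\chi(ug)=f_1(ug)=f(g)$. Thus $f$ extends $f_\chi$. As every coset of $U$ meets the domain of $f_\chi$, it follows that $f$ is invariant under $U_\chi$. Varying $\chi$, we conclude that $f$ factors through $\Gamma_{F',S}$, and that $f(\Frob_w)=Q_w$ for all $w\notin S$ with $w\neq\tau w$.

Let $f^\tau$ be the composite of $f$ with conjugation by a lift of $\tau$. The places with $w\neq\tau w$ have density $1$, so \eqref{EqTwist} gives
\begin{equation}\label{EqAll}
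D_\chi(1-Xg)=f(g)(\eta(g)X)\cdot f^\tau(g)(X)
\end{equation}
for all $\chi$ and all $g\in\Gamma$. If $w=\tau w\notin S$, compare \eqref{EqTwist} and \eqref{EqAll} for trivial $\chi$. This gives $f(\Frob_w)^2=Q_w^2$. Therefore $f(\Frob_w)^{[1]}=Q_w^{[1]}$ for every $w\notin S$.

\emph{Step 4: The determinant.} Let $\Delta=\Gamma/(U\cap U^\tau)$, a finite group of order prime to $\ell=\ell_1$. The projection and $\eta_1$ define a surjection $\Gamma\to\Delta\times\mu_\ell(k)$. By \eqref{EqAll} and (D1), $D_{\chi_1}$ factors through it. We have
\[
A_k[\Delta\times\mu_\ell(k)]\cong\prod_{j\in\Z/\ell\Z}A_k[\Delta]\ ,\qquad(g,z)\mapsto(z^jg)_j\ .
\]
Let $D^{(j)}(x)=D_{\chi_1}(1,\dots,x,\dots,1)$, with $x$ in the $j$-th position. This is a multiplicative polynomial law on $A_k[\Delta]$ with $D^{(j)}(1)=1$. As $A_k$ is local, it is homogeneous of some degree $n_j$, cf.\ \cite[Lemma V.3.13]{Sch}, and so it is a determinant. Equation \eqref{EqAll} becomes
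\[
\prod_jD^{(j)}(1-z^jXg)=f(g)(zX)\cdot f^\tau(g)(X)\ .
\]
Fix $z\neq1$. For $g=1$, the right-hand side has the eigenvalues $z$ and $1$, each $n$ times. Hence $n_0=n_1=n$, and all other $n_j$ vanish. For any $g$, the eigenvalues of $D^{(0)}(1-Xg)$, $D^{(1)}(1-Xg)$, $f(g)$ and $f^\tau(g)$ have order prime to $\ell$. Hensel's lemma now gives $D^{(1)}(1-Xg)=f(g)$. By (D1), $D^{(1)}$ is a determinant of $\Gamma_{F',S}$ over $A$. Its composite with the Frobenius of $A$ has characteristic polynomials $Q_w^{[1]}=P_w^{[r+1]}$.
\end{proof}

\section{Conclusion}

We can now prove the main theorem. Let $F$ be a quadratic tower over the totally real field $E$. Let $G$ be a classical group over $F$, with $B$, $L$ and $N$ as in Definition \ref{DefClassical}.

\begin{thm}\label{MainThm} There is an integer $r$, depending only on $G$, for which the following holds. Let $S$ be a finite set of finite places of $E$ containing those above $2$ and those ramified in $L$. Let $K=K_SK^S$ be any level which is hyperspecial outside $S$, let $W$ be a finite smooth $\F_2[K_S]$-module, and let
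\[
\T(K,W)=\mathrm{im}\big(\T\to\End(H^\ast(X_K,W))\big)\ .
\]
Then there is a unique continuous $N$-dimensional determinant $D$ of $\Gamma_{L,S}$ over $\T(K,W)$ such that
\[
D(1-X\Frob_w)=P_w^{[r]}(X)
\]
for all finite places $w\notin S$ of $L$.
\end{thm}

\begin{proof} Uniqueness follows from (D1). Choose $K'$ as in Lemma \ref{LemLevel}. If $2^e\geq d+1$, then $t\mapsto t^{2^e}$ induces a ring homomorphism $\T(K')\to\T(K,W)$. So it is enough to show that $G$ has property (R).

For $\GL_N$, this follows from Theorem \ref{ThmScholze} and Proposition \ref{PropQuadratic}, by induction on the length of the tower, simultaneously for all $N$.

Next, let $G=\GL_1(B)$, where $B$ has index $2^s$. Let $S_B$ be the set of finite places of $E$ above which $B$ ramifies somewhere; necessarily $S_B\subset S$. The index of $B$ is the largest of its local indices. If $s>0$, it is therefore halved by any quadratic extension in which none of the ramified places of $B$ splits. Thus $B$ is split by a tower of quadratic extensions $F=F_0\subset\dots\subset F_s$. Let $\Sigma$ be the set of finite places of $E$ above which $F_s/F$ ramifies, and form all Hecke algebras with respect to $S\cup\Sigma$. We claim that there is a transfer
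\[
\T_{\GL_{2^sN}/F}\to\T_{\GL_1(B)}\ ,\qquad P_v\mapsto(P_v^{[a]})^{2^s}\ ,
\]
with $a$ independent of $S$ and the level. For $s=0$ there is nothing to prove. For $s>0$, take the composite
\[
\T_{\GL_{2^sN}/F}\to\T_{\GL_{2^{s-1}N}/F_1}\to\T_{\GL_1(B\otimes_FF_1)}\to\T_{\GL_1(B)}
\]
of the maps given by Proposition \ref{PropTransfer} (iii), the inductive hypothesis, and Proposition \ref{PropTransfer} (ii). For any $b$, the last map sends $\prod_{w|v}P_w^{[b]}(X^{f_w})$ to $P_v^{[b+e]}(X)^2$ if $v$ splits in $F_1$, and to $P_v^{[b+e+1]}(X^2)$ if $v$ is inert. These are equal, and the claim follows.

Now use property (R) for $\GL_{2^sN}/F$, and apply Lemma \ref{LemRoot} $s$ times. We get an $N$-dimensional determinant of $\Gamma_{F,S\cup\Sigma}$ over $\T(K)$ with characteristic polynomials $P_v^{[r]}$ for $v\notin S\cup\Sigma$, where $r$ is independent of $S$ and $K$. To remove $\Sigma$, use weak approximation to choose a second tower splitting $B$, in which all places above $\Sigma\setminus S_B$ split completely. Its set $\Sigma'$ satisfies $(S\cup\Sigma)\cap(S\cup\Sigma')=S$. We may take the same $r$ for both towers. The two determinants then agree on $\Gamma_F$, by Chebotarev's theorem and (D1). So they factor through $\Gamma_{F,S}$ and have the required characteristic polynomial at every $v\notin S$.

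Finally, let $G$ be as in Definition \ref{DefClassical} (b) or (c). The field $L$ is again a quadratic tower over $E$, so $\GL_1(B)$ over $L$ has property (R). By Proposition \ref{PropTransfer} (i), so does $G$.
\end{proof}

\begin{rem}\label{RemFamilies} Let $I\subset\T(K,W)$ be the ideal of all $x$ with $x^{2^r}=0$. By (D1), the theorem is equivalent to the existence of a determinant over $\T(K,W)/I$ with characteristic polynomials $P_w$. Thus the exponent of the elements of $I$ is bounded uniformly. This is a little weaker than a uniform bound $I^c=0$ as in \cite{Sch}, but it is enough for passing to the limit. Indeed, by (D1) the determinants for all small $K_S$ combine to one with values in the closure of the image of $\T$ in $\prod_{K_S}\T(K)$, continuous for the profinite topology.
\end{rem}

We say that a homomorphism $\psi:\T\to k$ \emph{occurs} for $G$ if it factors through some $\T(K,W)$. This is the case if it is the system of eigenvalues of a class in $H^\ast(X_K,W)\otimes k$. By Lemma \ref{LemLevel}, $\psi$ occurs if and only if it factors through $\T(K)$ for some small $K$. We keep the assumptions on $F$ and $S$.

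\begin{cor}\label{CorGL} Let $G$ be classical, and assume that $\psi$ occurs for $G$. There is a unique continuous semisimple representation $\rho_\psi:\Gamma_{L,S}\to\GL_N(k)$ with $\det(1-X\rho_\psi(\Frob_w))=\psi(P_w)$ for all $w\notin S$.
\end{cor}

\begin{proof} Compose the determinant of Theorem \ref{MainThm} with $\psi$ and with the automorphism $x\mapsto x^{1/2^r}$ of $k$, and apply (D3).
\end{proof}

This proves Theorem \ref{ThmA} for the groups $\GL_1(B)$ and for even orthogonal groups. In the other cases it remains to pass to the $L$-group. This is easy in characteristic $2$, where there are no signs to determine.

\begin{cor}\label{CorU} Let $G$ be a unitary group as in Definition \ref{DefClassical} (b), and assume that $\psi$ occurs for $G$. Then $\rho_\psi$ extends to an $L$-homomorphism $\Gamma_{F,S}\to\GL_N(k)\rtimes\Gal(L/F)$ under which $\Frob_v$ matches $\psi$ for all $v\notin S$.
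\end{cor}

\begin{proof} Fix $c\in\Gamma_{F,S}\setminus\Gamma_{L,S}$, and write $g^c=cgc^{-1}$. The roots of $P_{cw}$ are the inverses of those of $P_w$, so $\rho_\psi^c\cong\rho_\psi^\vee$. On any representation of $\Gamma_{L,S}$, consider the bilinear forms $b$ with $b(gx,g^cy)=b(x,y)$. The rule $b'(x,y)=b(y,c^2x)$ is a linear involution on the space of these forms. For an irreducible representation which is isomorphic to its conjugate dual, this space is a line, so $b'=\pm b=b$. On the sum of any representation and its conjugate dual, the evaluation pairing $b_0$ of the first summand with the second gives a nondegenerate form $b=b_0+b_0'$. As $\rho_\psi$ is semisimple, it therefore carries a nondegenerate such form with $b'=b$. Its matrix $J$ satisfies
\[
\rho_\psi(g^c)=J^{-1}\,{}^t\rho_\psi(g)^{-1}J\ ,\qquad\rho_\psi(c^2)=J^{-1}\,{}^tJ\ .
\]
In characteristic $2$, the nontrivial component of the $L$-group contains an element $j$ with $j^2=1$ and $jgj^{-1}={}^tg^{-1}$. So $c\mapsto J^{-1}j$ defines an extension of $\rho_\psi$.

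At split places, the matching is clear. At an inert place $v$, the coefficients of $P_w$ generate $\T_v$. As functions on $\hat G\rtimes\Frob_v$, they are the coefficients of $x\mapsto\det(1-Xx^2)$. Since $\Frob_w=\Frob_v^2$, the matching follows from Corollary \ref{CorGL}.
\end{proof}

For types $B$ and $C$, we also need to change the isogeny class. Let $\pi:G'\to G$ be a central isogeny between groups of one of these types, with kernel $Z=\mu_2$. Hyperspecial subgroups of $G$ and $G'$ correspond by $K'_v=\pi^{-1}(K_v)$. By the Cartan decomposition, extension by zero along $\Omega'^S\subset\Omega^S$ embeds $\T'=\T_{G'}$ in $\T=\T_G$. On Satake transforms, this is induced by an inclusion of cocharacter lattices of index $2$. Hence $t^2\in\T'$ for all $t\in\T$, and every homomorphism $\psi':\T'\to k$ has a unique extension $\psi:\T\to k$. We identify the Hecke algebras of different hyperspecial subgroups through the Satake transform.

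\begin{lem}\label{LemIsogeny} If $\psi'$ occurs for $G'$, then $\psi$ occurs for $G$. If $\psi$ occurs for $G$, then $\psi'$ occurs for $G'$, for some choice of hyperspecial level outside $S$.
\end{lem}

\begin{proof} Let $\mm=\ker\psi'$, and let $K$ be any level for $G$. The orbits of $G'(\A_{F,f})$ on $G(\A_{F,f})/K$ are the sets $O_g\cong G'(\A_{F,f})/K'_g$, where $K'_g=\pi^{-1}(gKg^{-1})$. The algebra $\T'$ preserves $\F_2[O_g]$, and acts on it as the Hecke algebra of $K'_g$. The quotient $G(\A_{F,f})/\pi(G'(\A_{F,f}))$ is abelian. So every orbit has the same stabilizer $\Delta=G(F)\cap\pi(G'(\A_{F,f}))K$ in $G(F)$, and
\[
H_\ast(X_K)_\mm=\bigoplus_gH_\ast(\Delta,M_g)\ ,\qquad M_g=\F_2[O_g]_\mm\ ,
\]
where the sum runs over the orbits modulo $G(F)$. The subgroup $\pi(G'(F))$ of $\Delta$ is normal. The quotient embeds into the group of classes in $F^\times/F^{\times2}$ with even valuation outside $S$, so it is a finite $2$-group. Also, $Z(F)$ acts trivially on $M_g$, so that $H_i(Z(F),M_g)=M_g$ for all $i$.

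A nonzero module over $\F_2$ for a finite $2$-group has nonzero coinvariants. Looking at the lowest nonzero degree in the two Hochschild--Serre spectral sequences, we see that the homology of $M_g$ vanishes for one of the three groups $\Delta$, $\pi(G'(F))$, $G'(F)$ if and only if it vanishes for all of them. Thus $H_\ast(X_K)_\mm\neq0$ if and only if $H_\ast(X_{K'_g})_\mm\neq0$ for some $g$. This gives the second assertion.

For the first, let $\psi'$ factor through $\T'(K')$ with $K'$ small, and take $K_S=\pi(K'_S)$. Then $K'_1=Z(F_S)K'$ contains $K'$ as a normal subgroup whose index is a power of $2$. By the same spectral sequence argument, $H_\ast(X_{K'_1})_\mm\neq0$, and hence $H_\ast(X_K)_\mm\neq0$. If $t\in\T$ annihilates $H_\ast(X_K)$, it follows that $t^2\in\mm$, and so $\psi(t)=0$.
\end{proof}

\begin{cor}\label{CorBC} Let $G$ be an absolutely almost simple group of type $B_n$ or $C_n$ over a quadratic tower $F$, let $S$ be admissible, and assume that $\psi$ occurs for $G$. Then there is a continuous homomorphism $\Gamma_{F,S}\to\hat G(k)$ under which $\Frob_v$ matches $\psi$ for all $v\notin S$.
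\end{cor}

\begin{proof} The dual of a central isogeny with kernel $\mu_2$ is bijective on $k$-points. By Lemma \ref{LemIsogeny}, we may therefore assume that $G$ is as in Definition \ref{DefClassical} (c). Then $\hat G$ is $\Sp_{2n}$ or $\SO_{2n+1}$. In the second case, the action on the quotient of $k^{2n+1}$ by the radical of the bilinear form gives an isomorphism $\SO_{2n+1}(k)\cong\Sp_{2n}(k)$, which preserves the coordinates $y_i$ on the diagonal tori. Semisimple classes in $\Sp_{2n}(k)$ are determined by their characteristic polynomials. So in both cases, it is enough to show that $\rho_\psi$ is the sum of a symplectic representation of dimension $2n$ and a trivial representation of dimension $N-2n\in\{0,1\}$.

By the shape of the $P_v$, the representation $\rho_\psi$ is self-dual. Its irreducible constituents which are not self-dual come in dual pairs, and each such pair is symplectic. A nontrivial self-dual irreducible constituent is symplectic by Fong's lemma, whose proof we recall. Its invariant bilinear form $b$ is unique up to a scalar, hence symmetric. The function $x\mapsto b(x,x)^{1/2}$ is then an invariant linear form, and so it is zero. What remains is a trivial representation whose dimension is congruent to $N$ modulo $2$, and a trivial representation of even dimension is symplectic.
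\end{proof}

Corollaries \ref{CorGL}, \ref{CorU} and \ref{CorBC} together prove Theorem \ref{ThmA}.

\begin{thebibliography}{99}

\bibitem{AHTW} L.~A'Campo, B.~Hevesi, J.~A. Thorne and D.~Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem{Art} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publications 61, 2013.

\bibitem{Ash92} A.~Ash, \emph{Galois representations attached to mod $p$ cohomology of $\GL(n,\Z)$}, Duke Math. J. 65 (1992), 235--255.

\bibitem{Ash03} A.~Ash, \emph{Smith theory and Hecke operators}, J. Algebra 259 (2003), 43--58.

\bibitem{AGIKMS} H.~Atobe, W.~T. Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez and S.~W. Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.

\bibitem{BG} K.~Buzzard and T.~Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, in Automorphic forms and Galois representations, Vol.~1, LMS Lecture Note Series 414, 2014.

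\bibitem{CGH} A.~Caraiani, D.~R. Gulotta, C.-Y. Hsu, C.~Johansson, L.~Mocz, E.~Reinecke and S.-C. Shih, \emph{Shimura varieties at level $\Gamma_1(p^\infty)$ and Galois representations}, Compositio Math. 156 (2020), 1152--1230.

\bibitem{Che} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, Vol.~1, LMS Lecture Note Series 414, 2014.

\bibitem{Clo} L.~Clozel, \emph{Formes modulaires sur la $\Z_p$-extension cyclotomique de $\Q$}, Pacific J. Math. 268 (2014), 259--274.

\bibitem{HD} C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{HLTT} M.~Harris, K.-W. Lan, R.~Taylor and J.~Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. 3 (2016), no.~37.

\bibitem{Hev} B.~Hevesi, \emph{Local-global compatibility at $p\neq\ell$ for torsion automorphic forms}, arXiv:2606.31698.

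\bibitem{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem{NT} J.~Newton and J.~A. Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, Forum Math. Sigma 4 (2016), e21.

\bibitem{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066. We use the numbering of the arXiv version.

\bibitem{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979), 29--69.

\bibitem{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016), 177--228.

\end{thebibliography}

\end{document}
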